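# A 4/5-Approximation Algorithm for MAX NAE-SAT and Set Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In MAX NAE-SAT, we are given weighted clauses of arbitrary lengths, and seek an assignment that maximizes the weight of the clauses with both a true and a false literal. The case without negations is Max Set Splitting, also known as hypergraph MAX-CUT. The best proven approximation ratio for these problems is $0.7499$ (Zhang, Ye, Han, 2004). Ratios of $0.7977$ (Zwick, 1999) and $0.8279$ (Avidor, Berkovitch, Zwick, 2005) are conjectured, but rest on unproven assumptions about the worst configurations of the vectors of a long clause. We obtain a bound on the failure probability of a long clause that holds for all configurations. It combines a greedy ordering of the literals with sequential exponential tilting. As a result, we prove that hyperplane rounding followed by independent flips approximates both problems within a factor of $4/5$, without any conjecture.

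## 1 Introduction

Semidefinite programming has settled the approximability of many constraint satisfaction problems with short constraints. Much less is known when short and long constraints appear in the same instance. A random hyperplane does well on short constraints and independent noise does well on long ones, so the performance of an algorithm depends on the lengths in between. There, the success probability is a Gaussian integral with dozens of parameters, which is too many for an exhaustive numerical search. In this work, we show how to bound such integrals for not-all-equal constraints.

**Not-All-Equal Constraints.** A not-all-equal clause is satisfied if its literals do not all have the same value. MAX NAE-SAT asks for an assignment that satisfies clauses of maximum total weight. It contains MAX-CUT, MAX SAT and Max Set Splitting as special cases.

Andersson and Engebretsen [1] obtained a ratio of $0.724$ by applying the hyperplane rounding of Goemans and Williamson [8] and then flipping each variable independently. Zhang, Ye and Han [12] improved the ratio to $0.7499$. To the best of our knowledge, no larger ratio has been proven, even for Max Set Splitting.

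Zwick [13] conjectured that outward rotations achieve $0.7977$. Avidor, Berkovitch and Zwick [2] conjectured $0.8279$ for an algorithm based on the RPR² technique of Feige and Langberg [6]. Both figures rely on numerical evidence about which vector configurations are the worst.

**Contribution and Techniques.** We give a randomized polynomial-time $4/5$-approximation algorithm for MAX NAE-SAT, and thus for Max Set Splitting (Theorem 2). This takes the proven ratio past $3/4$, and also past the ratio conjectured in [13]. We do not reach the ratio conjectured in [2], which remains open.

The rounding procedure is that of [1], applied to the basic semidefinite relaxation [11]. Our contribution is its analysis, which has three steps.

First, we order the literals of a clause by repeatedly deleting the one that contributes least to the clause's value in the relaxation (Section 3). In this order, the Gaussian projection of each literal keeps a substantial variance when we condition on the earlier ones. The same order bounds the variance of a weighted sum of the projections from above. Both bounds depend only on a sorted sequence of numbers, which replaces the Gram matrix of the clause.

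Next, we turn these variances into a bound on the failure probability (Section 4). Here we adapt the exponential tilting that Botev [3] introduced for estimating Gaussian probabilities, which builds on the sequential conditioning of Genz [7].

Finally, concavity reduces the remaining optimization to ten evaluations of an explicit formula (Section 5).

**Other Related Work.** For clauses of length at most four, Karloff and Zwick [10] achieve a ratio of $7/8$, which is optimal by Håstad [9]. We use their inequality, whose computer-assisted proof is due to Zwick [14]. For general MAX NAE-SAT, Brakensiek, Huang, Potechin and Zwick [4] proved that any ratio above $0.8739$ is Unique-Games-hard. Raghavendra's theorem [11] relates the approximation threshold to the integrality ratio of the basic relaxation, but does not evaluate that ratio. Our result shows that it is at least $4/5$.

More is known for the special case of MAX SAT. A ratio of $0.7968$ is proven in [2], a recent preprint [15] gives $5/6$, and a ratio of $7/8$ is Unique-Games-hard [5]. These algorithms use the bias of each variable towards true or false. Not-all-equal clauses are invariant under negating all variables, so their relaxation provides no such biases.

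## 2 Model and Preliminaries

**Instances.** Variables take values in $\{-1,1\}$, and each clause $C$ has a weight $w_C\ge0$. We delete repeated literals and discard clauses that are always or never satisfied. Hence, each clause has $k\ge2$ literals on distinct variables. We let $\varphi$ and $\Phi$ denote the standard normal density and distribution function, and write $[j]=\{1,\dots,j\}$.

**The Relaxation.** Each variable gets a unit vector, and its negation gets the opposite vector. Each clause $C$ of length $k\le22$, with literal vectors $v_1,\dots,v_k$, also gets a probability distribution $\mu_C$ on $\{-1,1\}^k$ such that
$$\mathbb E_{\xi\sim\mu_C}[\xi_i\xi_j]=v_i\cdot v_j\qquad\text{for all } i,j\in[k].$$
We let $z_C$ be the probability that $\xi\sim\mu_C$ is not constant. For longer clauses, we let $z_C=1$. Maximizing $\sum_Cw_Cz_C$ is a semidefinite program of polynomial size, and its value is at least the optimum of the instance.

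**The Algorithm.** We solve the relaxation, draw a standard Gaussian vector $g$, and give the variable with vector $v$ the value $\operatorname{sgn}(g\cdot v)$. Then, we flip each variable independently with probability
$$\varepsilon=0.068 .$$
Throughout, $\eta=\varepsilon/(1-\varepsilon)=0.07296\ldots$

We fix a clause of length $k$ and write $z=z_C$ and $G_i=g\cdot v_i$. Let $F$ be the probability that the algorithm fails to satisfy the clause. We call the clause *good* if
$$F\le 1-\tfrac45z-10^{-5}.$$
Our goal is to show that every clause is good. The literals end up all true and all false with equal probability, so
$$F=2(1-\varepsilon)^k\;\mathbb E\prod_{j=1}^k\bigl(\eta+(1-\eta)\mathbf 1[G_j>0]\bigr).\tag{1}$$

**Hyperplane Rounding.** Let $H$ be the probability that $G_1,\dots,G_k$ do not all have the same sign. Two vectors at angle $\alpha$ are separated with probability $\alpha/\pi$ [8].

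For four vectors, we use the following result of [10, 14]. A random hyperplane splits unit vectors $v_1,\dots,v_4$ with probability at least $7/8$ times the minimum of $1$ and of the three quantities $1-(v_h+v_i)\cdot(v_j+v_l)/4$, where $\{h,i,j,l\}=[4]$.

The expression $1-(\xi_h+\xi_i)(\xi_j+\xi_l)/4$ vanishes if $\xi_1,\dots,\xi_4$ are equal, and is at least $1$ otherwise. Therefore, for $4\le k\le22$,
$$H\ge\tfrac78\Pr_{\mu_C}[\xi_1,\dots,\xi_4\text{ are not all equal}].\tag{2}$$

**Lemma 1.** *If $k\ge4$, then $F\le0.932^k\,(1.0001-0.9267H)$. In particular, the clause is good if $H\ge h_kz$, where $h_k$ is as follows.*

| $k$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11–17 | 18 | 19–22 |
|---|---|---|---|---|---|---|---|---|---|---|
| $h_k$ | .794 | .773 | .750 | .726 | .701 | .673 | .643 | .611 | .313 | .257 |

*Proof.* If exactly $i$ of the $G_j$ are positive, the clause fails with probability $(1-\varepsilon)^k(\eta^i+\eta^{k-i})$. The second factor is at most $1+\eta^4<1.0001$ for $i\in\{0,k\}$, and at most $\eta+\eta^3<0.0734$ otherwise. This proves the first claim.

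With $h_kz$ in place of $H$, the bound is affine in $z$. It is below $0.76$ at $z=0$ and below $0.19998$ at $z=1$. ∎

**Proposition 1.** *Every clause with $k\le4$ or $k\ge23$ is good.*

*Proof.* Let $k=2$, and let the two vectors form an angle of $\pi/2+x$, where $|x|\le\pi/2$. Then $z=(1+\sin x)/2$ and $1-F=\frac12+(1-2\varepsilon)^2x/\pi$. Hence,
$$1-F-\tfrac45z=0.1+0.746496\,x/\pi-0.4\sin x .$$
On $[-\pi/2,0]$, this function is concave and is at least $0.1$ at both endpoints. On $[0,\pi/2]$, it is minimized where $\cos x=0.746496/(0.4\pi)$, namely at $x\approx0.93472$. Its value there exceeds $0.0003$.

For $k=3$, the indicator that the clause is satisfied equals half the number of unequal pairs of literals. So the claim follows by adding the inequalities for the three pairs.

For $k=4$, (2) gives $H\ge\frac78z$, and Lemma 1 applies. For $k\ge23$, Lemma 1 gives $F\le1.0001\cdot0.932^{23}<0.199$. ∎

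## 3 Ordering the Literals of a Clause

From now on, $5\le k\le22$. By Lemma 1, we may assume that $z>0$. In the following, $\xi$ is drawn from $\mu_C$ *conditioned on not being constant*. Thus, for all $\lambda\in\mathbb R^k$,
$$\operatorname{Var}\Bigl(\sum_i\lambda_iG_i\Bigr)=(1-z)\Bigl(\sum_i\lambda_i\Bigr)^2+z\;\mathbb E\Bigl(\sum_i\lambda_i\xi_i\Bigr)^2.\tag{3}$$

Given a set $I$ of at least three literals, we say that $i\in I$ is *alone in $I$* if all other literals of $I$ have the value $-\xi_i$. For different $i\in I$, these events are disjoint.

Starting from all $k$ literals, we repeatedly delete one that is least likely to be alone in the current set, until two remain. We number the literals so that $j$ is the one deleted from $[j]$. We define
$$d=\Pr[\xi_1\ne\xi_2],\qquad u_1=u_2=d/2,\qquad u_j=\Pr[\,j\text{ is alone in }[j]\,]\quad(j\ge3).$$
For $j\ge2$, the sum $z_j=u_1+\dots+u_j$ is the probability that $\xi_1,\dots,\xi_j$ are not all equal. In particular, $z_k=1$.

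**Lemma 2.** $u_1=u_2\ge u_3\ge\dots\ge u_k$.

*Proof.* For $j\ge3$, each $i\le j$ is alone in $[j]$ with probability at least $u_j$. If $j\ge4$ and $j-1$ is alone in $[j]$, it is also alone in $[j-1]$. Hence $u_{j-1}\ge u_j$. Moreover, $\xi_1\ne\xi_2$ exactly when $1$ or $2$ is alone in $[3]$, so $d\ge2u_3$. ∎

We next show that each literal is hard to predict linearly from the earlier ones. We let $\sigma_1=1$ and $\sigma_2=2\sqrt{d(1-d)}$. For $j\ge3$ with $u_j>0$, we let
$$c_j=j-4+\frac{1-z_j}{u_j},\qquad\theta_j=1+\frac{c_j}{4+(j-1)c_j},\qquad\sigma_j=2\sqrt{u_j\theta_j}.\tag{4}$$
The denominator in $\theta_j$ is positive, because $c_j\ge j-4$. If $u_j=0$, we let $\theta_j=1$ and $\sigma_j=0$.

**Lemma 3.** *For every $j$, we have $\sigma_j\le1$ and $\operatorname{Var}(G_j\mid G_1,\dots,G_{j-1})\ge z\sigma_j^2$.*

*Proof.* The conditional variance is the minimum of $\operatorname{Var}(\sum_{i\le j}\lambda_iG_i)$ subject to $\lambda_j=1$. By (3), it suffices to show that $\mathbb E(\sum_{i\le j}\lambda_i\xi_i)^2\ge\sigma_j^2$ whenever $\lambda_j=1$. Setting the other coefficients to $0$ then also gives $\sigma_j\le1$.

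The claim is clear if $j=1$ or $\sigma_j=0$. For $j=2$, the minimum is $1-(1-2d)^2=\sigma_2^2$.

For $j\ge3$, let $L=\sum_{i\le j}\lambda_i$. With probability $1-z_j$, the first $j$ literals agree, and the sum is $\pm L$. If $i$ is alone in $[j]$, the sum is $\pm(L-2\lambda_i)$. These $j+1$ events are disjoint. Therefore,
$$\mathbb E\Bigl(\sum_{i\le j}\lambda_i\xi_i\Bigr)^2\ge(1-z_j)L^2+u_j\sum_{i\le j}(L-2\lambda_i)^2=u_j\Bigl(4\sum_{i\le j}\lambda_i^2+c_jL^2\Bigr).$$
By Cauchy–Schwarz, the last parenthesis is at least $4+\frac{4(L-1)^2}{j-1}+c_jL^2$. The minimum of this quadratic over $L$ is $4\theta_j$. ∎

**Lemma 4.** *Let $t_1=t_2=t$, let $0\le t_j\le2t$ for $j\ge3$, and let $S=\sum_jt_j$. Then*
$$\mathbb E\Bigl(\sum_jt_j\xi_j\Bigr)^2\le S^2-4\sum_{j=1}^ku_jt_j(S-t_j).$$

*Proof.* If the true literals have total weight $P$, the square equals $S^2-4P(S-P)$. Let $j\ge2$ be the first index with $\xi_j\ne\xi_1$. Then both the true and the false literals have total weight at least $t_j$, so $P(S-P)\ge t_j(S-t_j)$. This index equals $2$ with probability $u_1+u_2$, and equals a given $j\ge3$ with probability $u_j$. ∎

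For many clauses, the first three or four literals of the ordering already suffice.

**Proposition 2.** *The clause is good if $k\ge18$, or $z\le3/4$, or $d\ge0.72$, or $z_3\ge0.8$.*

*Proof.* Let $18\le k\le22$, and let $s_i$ be the probability that $i$ is alone in $[3]$. Then $s_1,s_2\ge s_3=u_3$, and Lemma 2 gives $s_1+s_2+(k-2)s_3\ge1$. For $i<j\le3$, the angle between $v_i$ and $v_j$ is
$$2\arcsin\sqrt{z(s_i+s_j)}\ \ge\ 2z\sqrt{s_i+s_j}.$$
A hyperplane that splits three vectors separates exactly two pairs. Hence,
$$H\ge\frac z\pi\bigl(\sqrt{s_1+s_2}+\sqrt{s_1+s_3}+\sqrt{s_2+s_3}\bigr).$$
The parenthesis is increasing and concave in $(s_1,s_2,s_3)$. Under our constraints, it is therefore minimized at $(1,0,0)$, at $(0,1,0)$, or at $(\frac1k,\frac1k,\frac1k)$. So $H/z\ge\frac3\pi\sqrt{2/k}$. This exceeds $0.318$ for $k=18$ and $0.287$ for $k\le22$, and Lemma 1 applies.

Now let $5\le k\le17$. By (2), $H\ge\frac78z\,z_4$. We bound $z_4$ by Lemma 2 in three ways.

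- We always have $z_4\ge4/k$, so $F\le0.932^k(1.0001-3.2434\,z/k)$. This affine function of $z$ is below $0.71$ at $z=0$. At $z=3/4$, it is largest for $k=7$, where it is below $0.399$. So the clause is good if $z\le3/4$.
- If $d\ge0.72$, then $z_4\ge d+\frac{2(1-d)}{k-2}$ gives $H/z\ge0.63+\frac{0.49}{k-2}\ge h_k$.
- If $z_3\ge0.8$, then $z_4\ge z_3+\frac{1-z_3}{k-3}$ gives $H/z\ge0.7+\frac{0.175}{k-3}\ge h_k$. ∎

## 4 Bounding the Failure Probability via Exponential Tilting

To use all the literals, we replace the factors of (1) by exponentials, one at a time, as in [3]. We first describe the function that measures the gain from one replacement.

**The Gain Function.** We let
$$Q(s)=\eta+(1-\eta)\Phi(s),\qquad a(s)=Q'(s)/Q(s),\qquad y(s)=s+a(s).$$
Differentiation gives $a'=-ay$ and $(yQ)'=Q>0$. Since $y(-1)Q(-1)>0.004$, we have $y>0$ on $[-1,\infty)$. Thus, on this interval, $a$ decreases to $0$ and $\ln Q$ is concave.

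Let $a_0=a(0)=0.68937\ldots$ We define $\psi(0)=0$ and
$$\psi(a)=\frac{a^2}2+\min_{s\ge-1}\bigl(as-\ln Q(s)\bigr)\qquad\text{for }0<a\le a_0.\tag{5}$$
The minimum is attained at the $s\ge0$ with $a(s)=a$, and $\psi'(a)=y(s)$. This gives the following values.

**Table 1.** Values of $\psi$, to five decimals.

| $s$ | 1.8 | 1.5 | 1.25 | 1 | 0.75 | 0.5 | 0.25 | 0 |
|---|---|---|---|---|---|---|---|---|
| $a$ | .07571 | .12799 | .18771 | .26300 | .35342 | .45713 | .57080 | .68937 |
| $\psi(a)$ | .17302 | .26412 | .35533 | .45667 | .56335 | .66996 | .77085 | .86034 |

**Lemma 5.** *The function $\psi$ is increasing and concave on $[0,a_0]$. Moreover,*
$$\psi(a)\ge1.19\,a^{2/3}-0.0401\qquad\text{for }0\le a\le0.457.$$

*Proof.* For $s\ge0$, we have $a(s)\le2\varphi(s)$, so $ay\le2s\varphi(s)+a_0^2<0.97$. Hence $y'=1-ay>0$. Since $a$ decreases in $s$, the derivative $\psi'=y$ is positive and decreases in $a$.

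For the second claim, we view $\psi$ as a function of $x=a^{2/3}$. Its slope is $\frac32ya^{1/3}$. The derivative of the logarithm of this slope with respect to $s$ is $(1-\zeta)/y$, where $\zeta=ay+y^2/3$.

We have $\zeta(0)<1$. Wherever $\zeta=1$, direct differentiation gives $\zeta'=\frac29y(2y^2-3)$. At the first such point $\zeta'\ge0$, so $2y^2\ge3$. Since $y$ increases, $\zeta'>0$ at any later such point. So once $\zeta$ exceeds $1$, it stays above $1$. It follows that, as $x$ grows from $0$, $\psi$ is first convex and then concave in $x$.

The point $s=1.8$ lies in the convex part, because $\zeta(1.8)>1$. The tangent there has slope $1.19027$ and intercept $-0.04000$, to five decimals. It lies below $\psi$ throughout the convex part. It also lies below $\psi$ at $s=0.5$, where $x=0.5934\ldots$ and the tangent is less than $0.667$. By concavity, it lies below $\psi$ in between. ∎

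**Replacing the Factors.** The factors of (1) are bounded away from $0$, so no increasing exponential dominates them. We therefore truncate them far in the negative tail. For $\tau\ge0$, we let
$$f_\tau(x)=\eta\,\mathbf 1[\tau x\ge-1.8]+(1-\eta)\,\mathbf 1[x>0].$$

**Lemma 6.** *Let $\tau,\sigma\ge0$ with $\tau\sigma\le a_0$, and assume that $\sigma>0$ if $\tau>0$. If $N$ is Gaussian, with any mean and with variance at least $\sigma^2$, then*
$$\mathbb Ef_\tau(N)\le e^{-\psi(\tau\sigma)}\,\mathbb Ee^{\tau N}.$$

*Proof.* For $\tau=0$, the claim is that $\mathbb Ef_0(N)\le1$. So let $a=\tau\sigma>0$. By conditioning on an independent Gaussian summand, we may assume that $N$ has variance exactly $\sigma^2$. If its mean is $s\sigma$, we have to show that
$$\eta\,\Phi(s+1.8/a)+(1-\eta)\Phi(s)\le R(s),\qquad\text{where }R(s)=e^{as+a^2/2-\psi(a)}.$$
For $s\ge-1$, the left side is at most $Q(s)$, and $Q(s)\le R(s)$ by (5).

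On $(-\infty,-1]$, we have $\varphi/\Phi>1>a$, so $\Phi(s)e^{-as}$ is increasing there. Since $\Phi\le Q\le R$ on $[-1,\infty)$, we obtain $\Phi\le R$ on the whole line. Thus, the first term is at most $\eta e^{1.8}R(s)<0.442\,R(s)$.

Next, (5) at $s=0$ gives $R(0)\ge Q(0)$, so $R(s)\ge Q(0)e^{as}$. For $s\le-1$, the second term is therefore at most
$$(1-\eta)\Phi(-1)e^{a(s+1)}\le\frac{(1-\eta)\Phi(-1)e^{a_0}}{Q(0)}\,R(s)<0.547\,R(s).$$
The two coefficients sum to less than $1$. ∎

**Theorem 1.** *Let $(N_1,\dots,N_k)$ be a centered Gaussian vector with $\operatorname{Var}(N_j\mid N_1,\dots,N_{j-1})\ge\rho_j^2$. If each pair $(\tau_j,\rho_j)$ satisfies the conditions of Lemma 6, then*
$$\mathbb E\prod_jf_{\tau_j}(N_j)\le\exp\Bigl(\tfrac12\operatorname{Var}\bigl(\textstyle\sum_j\tau_jN_j\bigr)-\sum_j\psi(\tau_j\rho_j)\Bigr).$$

*Proof.* For $0\le j\le k$, let
$$E_j=\mathbb E\Bigl[\prod_{i\le j}f_{\tau_i}(N_i)\prod_{i>j}e^{\tau_iN_i}\Bigr].$$
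We fix $j\ge1$ and consider the probability measure with density proportional to $\prod_{i>j}e^{\tau_iN_i}$. Under it, the vector is Gaussian with a shifted mean and the same covariance. In particular, the conditional variances do not change.

We apply Lemma 6 under this measure, conditionally on $N_1,\dots,N_{j-1}$, and obtain $E_j\le e^{-\psi(\tau_j\rho_j)}E_{j-1}$. The theorem follows by iterating, since $E_0=\exp(\frac12\operatorname{Var}(\sum_j\tau_jN_j))$. ∎

## 5 On the Approximation Ratio of the Algorithm

By Propositions 1 and 2, and since $d\ge2/k$, it remains to consider clauses with
$$5\le k\le17,\qquad z\ge3/4,\qquad0.117\le d\le0.72,\qquad z_3\le0.8.\tag{6}$$

We let $r=1-d$, and $p_j=u_j/r$ for $j\ge3$. The sequence $p=(p_3,\dots,p_k)$ is non-increasing and sums to $1$. By (4), the numbers $\theta_j$ depend only on $p$. Also, $\theta_3=\frac32-p_3$, and $\theta_j\ge1$ for $j\ge4$. Lemma 2 and (6) imply that
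$$p_3\le\min\Bigl\{\frac{1-r}{2r},\ 1-\frac1{5r}\Bigr\}\le\frac47.\tag{7}$$

**Lemma 7.** *The sum $\sum_{j\ge3}p_j\theta_j^{1/3}$ is at least $1.042$ if $p_3\le1/8$, at least $1.038$ if $p_3\le1/5$, and at least $1.033$ if $p_3\le1/3$.*

*Proof.* Let $p_3\le1/M$, with $M\in\{8,5,3\}$, and let $\omega$ be the corresponding claimed bound. If $p_j>0$ and $j\le M+2$, then $(1-z_j)/u_j\ge M-j+2$. So, whenever $p_j>0$, we have $c_j\ge\max\{M-2,\,j-4\}$. Since $\theta_j$ increases with $c_j$, we get $\theta_j^{1/3}\ge1+\gamma_j$, where
$$\gamma_j=\frac13\ln\frac{4+jc}{4+(j-1)c},\qquad c=\max\{M-2,\,j-4\}.$$
The terms with $j\le M+2$ telescope, and thus
$$3\sum_{j=3}^{17}\gamma_j=\ln\frac M2+\sum_{i=M+1}^{15}\ln\frac{i^2}{i^2-i+2}.$$
For $M=8,5,3$, this exceeds $1.899$, $1.753$, $1.503$, respectively. In each case, it exceeds $45(\omega-1)$.

For $M=8$ and $M=5$, the sequence $\gamma_j$ is decreasing. For $M=3$, it exceeds $0.039$ up to $j=6$, and decreases from there on. So the differences $\gamma_j-(\omega-1)$, for $3\le j\le17$, change sign only once, from positive to negative. Their total is positive, so all their initial partial sums are positive. As $p$ is non-increasing, summation by parts gives $\sum_jp_j\gamma_j\ge\omega-1$. ∎

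**Choosing the Tilts.** We split the range of $d$ into five intervals. In each, we take $t$ and $T$ from Table 2, and let
$$t_1=t_2=t,\qquad t_j=Tp_j\quad(j\ge3),\qquad S=2t+T .$$
By (7), $p_3$ is at most $\frac18,\frac15,\frac13,\frac12,\frac47$ in the five intervals, respectively. Hence $t_j\le\min\{2t,\,0.455\}$ for $j\ge3$. Moreover, $t\le0.64$ and $S\le2$.

**Table 2.** The tilts, and the evaluations in the proof of Lemma 8. The last four columns are lower bounds.

| interval | $t$ | $T$ | endpoint $d$ | $\bar p$ | $\omega$ | $A$ | $X$ | $\beta$ | $A+\omega X+\beta$ |
|---|---|---|---|---|---|---|---|---|---|
| $[.117,.2]$ | .22 | 1.27 | .117 | .0959 | 1.042 | −.7020 | 2.1253 | .6570 | 2.169 |
| | | | .2 | .1013 | 1.042 | −.5947 | 2.0565 | .6245 | 2.172 |
| $[.2,.28]$ | .28 | 1.20 | .2 | .1020 | 1.038 | −.5022 | 1.9802 | .6174 | 2.170 |
| | | | .28 | .1080 | 1.038 | −.3989 | 1.9118 | .5843 | 2.169 |
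| $[.28,.4]$ | .37 | 1.12 | .28 | .1077 | 1.033 | −.3023 | 1.8259 | .5833 | 2.167 |
| | | | .4 | .1189 | 1.033 | −.1357 | 1.7182 | .5306 | 2.169 |
| $[.4,.5]$ | .52 | .91 | .4 | .1270 | 1.033 | .1358 | 1.4961 | .4927 | 2.173 |
| | | | .5 | .1401 | 1.033 | .2938 | 1.4079 | .4484 | 2.196 |
| $[.5,.72]$ | .64 | .72 | .5 | .1538 | 1.033 | .5165 | 1.2044 | .4061 | 2.166 |
| | | | .72 | .2104 | 1.024 | .8502 | .9927 | .3007 | 2.167 |

**Lemma 8.** *Assume (6), and let $V=\mathbb E(\sum_jt_j\xi_j)^2$. Then*
$$\Lambda:=\sum_{j=1}^k\psi(t_j\sigma_j)-\frac V2-(k-2)\ln(1-\varepsilon)\ \ge\ 2.166 .$$

*Proof.* We let $\delta=0.0303$, which is less than $-\ln(1-\varepsilon)-0.0401$. We also let
$$A=\psi(t)+\psi\bigl(2t\sqrt{d(1-d)}\bigr)+2dt(S-t)-\frac{S^2}2,\qquad X=1.19\,(4rT^2)^{1/3},\qquad Y=2rT .$$
For $j\ge3$, we have $t_j\sigma_j\le0.455$. So Lemma 5 gives $\psi(t_j\sigma_j)\ge Xp_j\theta_j^{1/3}-0.0401$. Together with Lemma 4, this yields
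$$\Lambda\ge A+\sum_{j=3}^k\Bigl(Xp_j\theta_j^{1/3}+Yp_j^2(S-Tp_j)+\delta\Bigr).\tag{8}$$

We now keep $p$, $t$ and $T$ fixed. The right side of (8) is then a concave function of $d$, because $\psi$ is increasing and concave. So it suffices to bound it at the two endpoints of the interval. We fix an endpoint and take $\bar p$ and $\omega$ from its line of Table 2.

With $\beta=Y\bar p\,(2S-3T\bar p)$, we have the identity
$$Yp_j^2(S-Tp_j)=\beta p_j-Y\bar p^2(S-2T\bar p)+Y(p_j-\bar p)^2(S-Tp_j-2T\bar p).$$
In every line, $\bar p$ is chosen so that $Y\bar p^2(S-2T\bar p)\le\delta$. The last term of the identity is non-negative, because $p_j+2\bar p<1$ and $T\le S$. We keep this term only for $j=3$. Then the right side of (8) is at least $A+\beta+B$, where
$$B=X\sum_{j\ge3}p_j\theta_j^{1/3}+Y(p_3-\bar p)^2(S-Tp_3-2T\bar p).$$

We claim that $B\ge\omega X$. If $p_3\le1/3$, this follows from Lemma 7.

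Otherwise, we are in one of the last two intervals, and $1/3<p_3\le4/7$. In the four corresponding lines, $Y(S-\frac47T-2T\bar p)\ge X/2$. Moreover, $(\frac32-p_3)^{1/3}\ge1.16-0.324\,p_3$, since the left side is concave and the inequality holds at $1/3$ and $4/7$. Using $\theta_j\ge1$ for $j\ge4$, we obtain
$$B/X\ge1+0.16\,p_3-0.324\,p_3^2+\tfrac12(p_3-\bar p)^2 .$$
The right side increases for $p_3\ge1/3$. At $p_3=1/3$, it exceeds $1.033$ if $\bar p\le0.1538$, and exceeds $1.024$ if $\bar p=0.2104$. This proves the claim.

It remains to evaluate $A+\omega X+\beta$. Since $\psi$ is concave, linear interpolation in Table 1 bounds it from below. The results appear in Table 2, and all are at least $2.166$ (see Section A.2 for a worked line). ∎

**Proposition 3.** *Every clause that satisfies (6) is good.*

*Proof.* Let $\tau_j=t_j/\sqrt z$ and $\rho_j=\sqrt z\,\sigma_j$. The $j$-th factor of (1) is at most $1$, and equals $f_{\tau_j}(G_j)+\eta\mathbf 1[\tau_jG_j<-1.8]$. Hence,
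$$F\le2(1-\varepsilon)^k\,\mathbb E\prod_jf_{\tau_j}(G_j)+2(1-\varepsilon)^k\eta\sum_{j:\,t_j>0}\Phi\bigl(-1.8\sqrt z/t_j\bigr).\tag{9}$$

For the first term, we have $\tau_j\rho_j=t_j\sigma_j\le0.64<a_0$, and $\rho_j>0$ whenever $\tau_j>0$. By Lemma 3, Theorem 1 applies. By (3), $\operatorname{Var}(\sum_j\tau_jG_j)=V+S^2(1-z)/z$. Using Lemma 8 and $S\le2$, we bound the first term of (9) by
$$2(1-\varepsilon)^2e^{-\Lambda}e^{2(1-z)/z}\le0.19915\,e^{2(1-z)/z}.$$

For the second term, we use that $x\Phi(-x)$ decreases for $x\ge1$. Since $t_j\le0.64$, the $j$-th summand is at most $\frac{t_j}{0.64}\Phi(-2.8\sqrt z)$. As $S\le2$ and $k\ge5$, we conclude that
$$F\le0.19915\,e^{2(1-z)/z}+0.321\,\Phi(-2.8\sqrt z).$$
The right side is convex in $z$. It is below $0.391$ at $z=3/4$, and below $0.19998$ at $z=1$. So it is below $1-\frac45z-10^{-5}$ on all of $[3/4,1]$. ∎

Propositions 1, 2 and 3 cover all clauses. Thus, the expected weight of the satisfied clauses is at least
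$$\tfrac45\sum_Cw_Cz_C+10^{-5}\sum_Cw_C .$$
A feasible solution of the relaxation within $10^{-5}\sum_Cw_C$ of its optimal value can be computed in polynomial time, and the second term absorbs this error. We have proved:

**Theorem 2.** *For weighted MAX NAE-SAT with clauses of arbitrary lengths, and in particular for weighted Max Set Splitting, there is a randomized polynomial-time algorithm whose expected value is at least $4/5$ times the optimum.*

*Remark.* For $\varepsilon=0.068$, the clause-by-clause analysis is nearly tight, since a clause of length two may be satisfied with probability less than $0.8004\,z$. A better ratio by this method needs a smaller $\varepsilon$, and hence a sharper form of Theorem 1. One source of loss is that each replacement assumes the worst conditional mean, although these means are random.

## References

1. G. Andersson, L. Engebretsen. Better approximation algorithms for Set Splitting and Not-All-Equal Sat. *Information Processing Letters* 65, 305–311, 1998.
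2. A. Avidor, I. Berkovitch, U. Zwick. Improved approximation algorithms for MAX NAE-SAT and MAX SAT. *WAOA 2005*, LNCS 3879.
3. Z. I. Botev. The normal law under linear restrictions: simulation and estimation via minimax tilting. *Journal of the Royal Statistical Society B* 79, 2017.
4. J. Brakensiek, N. Huang, A. Potechin, U. Zwick. On the mysteries of MAX NAE-SAT. *SODA 2021*; arXiv:2009.10677.
5. J. Brakensiek, N. Huang, A. Potechin, U. Zwick. No polynomial-time 7/8-approximation algorithm for MAX SAT, assuming UGC and P ≠ NP. arXiv:2611.38240, 2026.
6. U. Feige, M. Langberg. The RPR² rounding technique for semidefinite programs. *Journal of Algorithms* 60, 2006.
7. A. Genz. Numerical computation of multivariate normal probabilities. *Journal of Computational and Graphical Statistics* 1, 1992.
8. M. X. Goemans, D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *Journal of the ACM* 42, 1995.
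9. J. Håstad. Some optimal inapproximability results. *Journal of the ACM* 48, 2001.
10. H. Karloff, U. Zwick. A 7/8-approximation algorithm for MAX 3SAT? *FOCS 1997*.
11. P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? *STOC 2008*.
12. J. Zhang, Y. Ye, Q. Han. Improved approximations for max set splitting and max NAE SAT. *Discrete Applied Mathematics* 142, 2004.
13. U. Zwick. Outward rotations: a tool for rounding solutions of semidefinite programming relaxations, with applications to MAX CUT and other problems. *STOC 1999*.
14. U. Zwick. Computer assisted proof of optimal approximability results. *SODA 2002*.
15. A 5/6-approximation algorithm for general weighted MAX-SAT. Preprint, arXiv:2612.14603, 2026.

## A Appendix

### A.1 An Example: The Symmetric Configuration

Let $\mu_C$ choose one literal uniformly at random and make it disagree with all the others. Then $z=1$ and $v_i\cdot v_j=1-4/k$ for $i\ne j$. This is the configuration conjectured in [2] to be the worst for their algorithm.

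Here $u_j=1/k$ for all $j$, and $c_j=k-4$ for $j\ge3$. Among the first $j$ literals, either all agree or one is alone. So the variance bounds of Lemmas 3 and 4 both hold with equality.

### A.2 A Worked Line of Table 2

In the last line, $d=0.72$, $r=0.28$, $t=0.64$, $T=0.72$, $S=2$ and $\bar p=0.2104$.

We have $2t\sqrt{d(1-d)}=0.57471\ldots$ Interpolating between the last two columns of Table 1 gives $\psi(0.64)\ge0.82306$ and $\psi(0.57471)\ge0.77378$. Since $2dt(S-t)=1.253376$, we get $A\ge0.8502$.

Next, $X=1.19\cdot0.580608^{1/3}=0.9927\ldots$ and $Y=0.4032$. The two side conditions hold:
$$Y\bar p^2(S-2T\bar p)\approx0.03029\le\delta,\qquad Y\bigl(S-\tfrac47T-2T\bar p\bigr)\approx0.518\ge X/2 .$$
Finally, $\beta\ge0.3007$, and thus $A+1.024X+\beta\ge2.167$.
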